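\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\bar d}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Density of monochromatic infinite paths in many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rado, every $r$-coloring of the edges of the complete graph $K_\NN$ contains a monochromatic path of upper density at least $1/r$. The optimal constant $\rho_r$ is known for $r\le 4$, while for $r\ge5$ Rado's lower bound has remained the best available.

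We prove that for every $r\ge3$ there is a monochromatic path of upper density at least $1/(r-1)$, as conjectured by Day and Lo. We also show that $\rho_r\le 1/(r-2)$, and that $\rho_r=1/(r-1)$ if and only if there is an affine plane of order $r-1$. In addition, we prove a conjecture of DeBiasio and McKenney on the strong upper density of monochromatic connected subgraphs, and we disprove two conjectures on paths in infinite complete bipartite graphs.
\end{abstract}

\section{Introduction}

Let $K_\NN$ denote the complete graph on the positive integers. An \emph{$r$-coloring} of a graph assigns one of the colors $1,\dots,r$ to each edge. Ramsey's theorem finds a monochromatic copy of every countable graph in every $r$-coloring of $K_\NN$, but it says nothing about how much of $\NN$ the copy occupies. We measure this by the \emph{upper density}
\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap\{1,\dots,n\}|}{n}
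\]
of a set $A\subseteq\NN$. The upper density of a subgraph is that of its vertex set. Infinite paths are always one-way infinite.

\subsection{Paths}

Let $\rho_r$ be the infimum, over all $r$-colorings of $K_\NN$, of the supremum of the upper densities of the monochromatic paths. Rado \cite{R} partitioned every $r$-colored $K_\NN$ into at most $r$ monochromatic paths, so $\rho_r\ge1/r$.

For two colors, Erd\H{o}s and Galvin \cite{EG} proved $2/3\le\rho_2\le8/9$. The lower bound was raised to $3/4$ by DeBiasio and McKenney \cite{DM} and to $(9+\sqrt{17})/16$ by Lo, Sanhueza-Matamala and Wang \cite{LSW}. Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} then showed that $\rho_2=(12+\sqrt8)/17$.

For more colors, DeBiasio and McKenney observed that an affine plane of order $r-1$ gives $\rho_r\le 1/(r-1)$ (Example \ref{ex:affine}), and they conjectured that upper density $1/2$ can always be reached when $r=3$. Day and Lo confirmed this and went one color further; for $r=3$ see also \cite{CDM}.

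\begin{theorem}[Day, Lo \cite{DL}]
Every $3$-coloring of $K_\NN$ contains a monochromatic path of upper density at least $1/2$. Moreover, $\rho_4=1/3$.
\end{theorem}

They conjectured \cite[Conjecture 1.1]{DL} that upper density $1/(r-1)$ can be reached for every $r\ge3$. Their method gives $\rho_r\ge1/(2r-5)$ for $r\ge4$, which does not improve on Rado's bound once $r\ge5$. Our main result is the full conjecture.

\begin{theorem}\label{thm:main}
For every $r\ge3$, every $r$-coloring of $K_\NN$ contains a monochromatic path $P$ with $\ud(P)\ge \frac1{r-1}$.
\end{theorem}

This determines $\rho_r$ whenever $r-1$ is a prime power. For the remaining $r$, we show that the bound is always nearly tight, and we decide when it is exactly tight.

\begin{theorem}\label{thm:plane}
For every $r\ge3$ we have $\frac1{r-1}\le\rho_r\le\frac1{r-2}$. Furthermore, $\rho_r=\frac1{r-1}$ if and only if there is an affine plane of order $r-1$.
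\end{theorem}

Thus a formula for $\rho_r$ valid for all $r$ would settle the existence problem for finite planes. By the Bruck--Ryser theorem \cite{BR}, we have $\rho_r>1/(r-1)$ for infinitely many $r$, the first being $r=7$. We do not determine $\rho_r$ exactly in these cases. The upper bound in \cite{DM} was $1/q$, where $q$ is the largest prime power not exceeding $r-1$. Ours is smaller whenever neither $r-1$ nor $r-2$ is a prime power.

\subsection{Connected subgraphs}

The constant $1/(r-1)$ is familiar from the finite setting.

\begin{theorem}[Gy\'arf\'as \cite{Gy}]\label{thm:Gy}
For $r\ge2$, every $r$-coloring of $K_n$ has a monochromatic component with at least $n/(r-1)$ vertices.
\end{theorem}

DeBiasio and McKenney proposed an infinite version in terms of a more demanding notion of density. Let $T$ be an infinite connected subgraph of $K_\NN$. List its vertices as $v_1,v_2,\dots$ so that every initial segment induces a connected subgraph of $T$, and let $f(n)$ be the length of the longest initial segment contained in $\{1,\dots,n\}$. The \emph{strong upper density} $\ud_s(T)$ is the supremum of $\limsup_n f(n)/n$ over all such lists. They proved the following for $r\le3$ and conjectured it for $r\ge4$ \cite[Section 8]{DM}.

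\begin{theorem}\label{thm:conn}
For every $r\ge2$, every $r$-coloring of $K_\NN$ contains a monochromatic connected subgraph $T$ with $\ud_s(T)\ge\frac1{r-1}$.
\end{theorem}

This too is best possible whenever there is an affine plane of order $r-1$.

\subsection{Bipartite graphs}

Let $K_{\NN,\NN}$ be the complete bipartite graph between the even and the odd positive integers, and define $\beta_r$ for $K_{\NN,\NN}$ as $\rho_r$ was defined for $K_\NN$. Day and Lo \cite{DL} proved that $\beta_r\ge1/(2r-3)$ for $r\ge3$. They reduced Theorem \ref{thm:main} to a bipartite conjecture, which asserts in particular that $\beta_r\ge1/r$. Corsten, DeBiasio and McKenney \cite{CDM} made the stronger conjecture that every $r$-colored $K_{\NN,\NN}$ can be partitioned into a finite set and at most $r$ monochromatic paths. Both conjectures are false, so our proof of Theorem \ref{thm:main} has to take a different route.

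\begin{theorem}\label{thm:bip}
Let $r\ge5$. Then $\beta_r\le\frac1{2r-8}$, and hence $\beta_r=\frac{1}{2r-O(1)}$. Moreover, there is an $r$-coloring of $K_{\NN,\NN}$ in which at least $2r-4$ monochromatic paths are needed to cover all but finitely many vertices.
\end{theorem}

This disproves the first conjecture for $r\ge9$ and the second for $r\ge5$.

\section{Notation and outline}

For real $x$ we write $[x]=\{n\in\NN:n\le x\}$. In a colored graph, $G_i$ is the spanning subgraph formed by the edges of color $i$, and $N_i(v)$ is the neighborhood of $v$ in $G_i$.

All ultrafilters are nonprincipal ultrafilters on $\NN$. Every infinite set belongs to one. The \emph{density measure} of an ultrafilter $\cU$ is
\[
\mu(A)=\lim_{n\to\cU}\frac{|A\cap[n]|}{n}.
\]
It is a finitely additive probability measure on all subsets of $\NN$. It vanishes on finite sets and satisfies $\mu(A)\le\ud(A)$.

Section \ref{sec:examples} contains the constructions, which give Theorem \ref{thm:bip} and the upper bounds in Theorem \ref{thm:plane}. In Section \ref{sec:paths} we prove Theorem \ref{thm:main}. The idea is that each ultrafilter covers $\NN$ by $r$ sets, each lying on a monochromatic path. We compare these covers for all ultrafilters at once, by computing the trace of a suitable linear map. In Section \ref{sec:plane} we analyze near-equality in this argument and complete the proof of Theorem \ref{thm:plane}. Theorem \ref{thm:conn} is proved in Section \ref{sec:conn}, and Section \ref{sec:open} lists some open problems.

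\section{Examples}\label{sec:examples}

Partition $\NN$ into consecutive intervals $B_1,B_2,\dots$ such that $b_k=\max B_k$ satisfies $b_{k+1}/b_k\to\infty$. An edge between $B_j$ and $B_k$ is \emph{short} if $|j-k|\le1$, and \emph{long} otherwise. We use two observations.

First, the short edges can be $2$-colored so that every monochromatic component is finite. Use one color inside each set $B_{2k-1}\cup B_{2k}$, and the other between $B_{2k}$ and $B_{2k+1}$.

Second, suppose that every edge of an infinite path $P$ is long and has its smaller endpoint in a set $A$. Then $\ud(P)\le\ud(A)$. Indeed, for $n\in B_k$, every vertex of $P$ in $[n]\setminus A$ has a neighbor on $P$ in $[b_{k-2}]$, so there are at most $2b_{k-2}=o(n)$ such vertices.

\subsection{Complete graphs}

\begin{example}[DeBiasio, McKenney \cite{DM}]\label{ex:affine}
If there is an affine plane of order $r-1$, then there is an $r$-coloring of $K_\NN$ in which every monochromatic connected subgraph has upper density at most $1/(r-1)$.
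\end{example}

\begin{proof}
Identify the residue classes modulo $(r-1)^2$ with the points of the plane, and the colors with its $r$ parallel classes. Color an edge between two points by the direction of the line through them, and color the remaining edges arbitrarily. A monochromatic connected subgraph stays within the $r-1$ points of one line.
\end{proof}

\begin{example}\label{ex:r-2}
For every $r\ge3$ there is an $r$-coloring of $K_\NN$ in which every monochromatic path has upper density at most $1/(r-2)$.
\end{example}

\begin{proof}
Use two colors on the short edges as above. Color each long edge by the residue of its smaller endpoint modulo $r-2$. An infinite monochromatic path has only long edges, so the second observation applies with $A$ a residue class.
\end{proof}

\subsection{Bipartite graphs}

Suppose that the sides of a complete bipartite graph on $\NN$ are partitioned into classes as $V=V_1\cup\dots\cup V_h$ and $W=W_1\cup\dots\cup W_h$. Color an edge $uv$ with $u<v$, $u\in V_i\cup W_i$ and $v\in V_j\cup W_j$ by
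\begin{equation}\label{eq:rule}
\begin{cases}
i&\text{if } i\ne j,\\
h+1&\text{if } i=j \text{ and } u\in V,\\
h+2&\text{if } i=j \text{ and } u\in W.
\end{cases}
\end{equation}
This is an ordered relative of the star-forest colorings of finite bipartite graphs in \cite{DGKRS}. A path of color $i\le h$ lies in one of the disjoint sets $V_i\cup(W\setminus W_i)$ and $W_i\cup(V\setminus V_i)$. A path of color $h+1$ or $h+2$ lies in some $V_i\cup W_i$. In each case, \emph{the smaller endpoints of all its edges lie in a single class}.

\begin{proof}[Proof of Theorem \ref{thm:bip}]
For the first statement, let $h=r-4$ and take the classes to be the residue classes modulo $2h$. Color the long edges by \eqref{eq:rule} and the short edges with two further colors as above. By the two observations, every monochromatic path has upper density at most $1/(2h)$.

For the second statement, let $h=r-2$, assign the intervals $B_k$ cyclically to the $2h$ classes, and color all edges by \eqref{eq:rule}. The resulting graph is isomorphic to $K_{\NN,\NN}$. If the smaller endpoints of a path lie in the class $A$, then the path covers at most $2b_{k-1}=o(|B_k|)$ vertices of any interval $B_k\not\subseteq A$. So fewer than $2h$ paths leave infinitely many vertices of some class uncovered.
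\end{proof}

\section{Upper density of paths}\label{sec:paths}

In this section we prove Theorem \ref{thm:main}. We begin with a finite inequality, and then develop the tools for building paths.

\subsection{A lemma on transversals}

\begin{definition}
An \emph{$r$-system} consists of a finite set $X$ partitioned into $X_1,\dots,X_r$, a finite set $\Pi$ of \emph{types}, and for each $p\in\Pi$ a weight $w(p)\ge0$ and sets $F(p)\subseteq E(p)\subseteq X$. We require that $\sum_p w(p)=1$, that $|E(p)\cap X_i|=1$ for all $p$ and $i$, and that
\[
F(p)\cap E(q)\ne\emptyset\qquad\text{for all }p,q\in\Pi.
\]
The \emph{load} of $x\in X$ is $\ell(x)=\sum_{p:\,x\in F(p)}w(p)$.
\end{definition}

When $F(p)=E(p)$ for all $p$, the inequality below is a weighted form of Theorem \ref{thm:Gy}, or equivalently F\"uredi's bound \cite{F} on fractional matchings in intersecting $r$-partite hypergraphs. F\"uredi's approach also rests on a dimension count. The difference here is that the sets $F(p)$ need not meet one another.

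\begin{lemma}\label{lem:trace}
Let $r\ge2$. Consider an $r$-system in which the sets $E(p)$ are not all equal and every load is at most $t$. Then $t\ge1/(r-1)$. If $t=1/(r-1)$, then the following hold for all $p,q\in\Pi$.
\begin{enumerate}
\item If $w(p)>0$ and $E(p)\ne E(q)$, then $|F(p)\cap E(q)|=1$.
\item If the elements of $E(p)\cap X_i$ and $E(q)\cap X_i$ both have load less than $t$, then $E(p)\setminus X_i=E(q)\setminus X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cE=\{E(p):p\in\Pi\}$. We may assume that $X=\bigcup\cE$. Put $n=|X|$, and note that $n>r$. For each $x\in X$ fix a set $E_x\in\cE$ containing $x$.

Let $W\subseteq\RR^X$ be the space of vectors whose sums over $X_1,\dots,X_r$ are all equal, so $\dim W=n-r+1$. Let $U\subseteq W$ be the span of the indicator vectors $\one_E$ with $E\in\cE$. Write $\sigma(z)=\sum_{x\in X_1}z_x$, and define a linear map $T:\RR^X\to\RR^X$ by
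\begin{equation}\label{eq:T}
Tz=\sum_{p\in\Pi}w(p)\Big(\sum_{x\in F(p)}z_x-\sigma(z)\Big)\one_{E(p)}+\sum_{x\in X}(t-\ell(x))\,z_x\,\one_{E_x}.
\end{equation}
A map of the form $z\mapsto\varphi(z)u$ has trace $\varphi(u)$. Since $F(p)\subseteq E(p)$ and the image of $T$ lies in $U$, we get
\[
\operatorname{tr}(T|_U)=\operatorname{tr}T=\sum_p w(p)(|F(p)|-1)+\sum_x(t-\ell(x))=nt-1.
\]

Now take $z=\one_E$ with $E\in\cE$. Every $F(p)$ meets $E$, so all coefficients in \eqref{eq:T} are nonnegative. Their sum is
\[
\sum_p w(p)(|F(p)\cap E|-1)+\sum_{x\in E}(t-\ell(x))=rt-1=:\delta.
\]
Thus $\delta\ge0$, and $T$ maps the convex hull $\Delta$ of the vectors $\one_E$ into $\delta\Delta$. Hence $T^j\Delta\subseteq\delta^j\Delta$ for all $j$. As $\Delta$ is bounded and spans $U$, every complex eigenvalue of $T|_U$ has modulus at most $\delta$. Therefore
\begin{equation}\label{eq:trace}
nt-1\le\delta\dim U\le(rt-1)(n-r+1).
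\end{equation}
The right side minus the left side equals $(n-r)((r-1)t-1)$, so $t\ge1/(r-1)$.

Suppose now that $t=1/(r-1)$. Then $\delta=t$ and equality holds throughout \eqref{eq:trace}. So $U=W$ and every eigenvalue of $T|_U$ equals $t$. The powers of $t^{-1}T|_U$ are bounded, which rules out nontrivial Jordan blocks. Hence $Tz=tz$ for all $z\in W$.

In particular, \eqref{eq:T} expresses $\one_E$ as a convex combination of $0/1$ vectors, so only $\one_E$ itself can occur with a positive coefficient. The first sum in \eqref{eq:T} then gives (i). The second sum shows that if $\ell(x)<t$, then $E_x$ is the only member of $\cE$ containing $x$.

For (ii), let $x$ and $y$ be the two elements in question, so that $E(p)=E_x$ and $E(q)=E_y$. The vector $z=\one_{\{x\}}-\one_{\{y\}}$ lies in $W$ and has $\sigma(z)=0$. Every type $p'$ with $x\in F(p')$ has $E(p')=E_x$, and similarly for $y$. So \eqref{eq:T} gives $Tz=t(\one_{E_x}-\one_{E_y})$. Comparing with $Tz=tz$ proves (ii).
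\end{proof}

\subsection{Kernels and halos}

Fix an $r$-coloring of $K_\NN$ with $r\ge3$. An infinite set $A$ is \emph{$i$-linked} if, for every finite set $S$, all of $A\setminus S$ lies in one component of $G_i-S$. A \emph{kernel of color $i$} is a maximal $i$-linked set. Kernels of different colors are regarded as different objects, even if they are equal as sets.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item Every $i$-linked set lies in a unique kernel of color $i$.
\item A vertex with infinitely many $G_i$-neighbors in a kernel $K$ of color $i$ belongs to $K$.
\item If $K\ne K'$ are kernels of color $i$, then for some finite set $S$ the sets $K\setminus S$ and $K'\setminus S$ lie in different components of $G_i-S$. In particular, $K\cap K'$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $i$-linked set $A$, let $\hat A$ be the set of vertices $v$ such that, for every finite $S\not\ni v$, the component of $G_i-S$ containing $A\setminus S$ also contains $v$. Then $\hat A$ is $i$-linked and contains every $i$-linked superset of $A$. This proves (i), and shows that $\hat K=K$ for every kernel $K$, which gives (ii). For (iii), choose $v\in K'\setminus K$ and a set $S$ witnessing that $v\notin\hat K$.
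\end{proof}

Kernels arise from the standard ultrafilter proof of Rado's theorem (see \cite{ESSS}). For an ultrafilter $\cV$, put
\[
V_i(\cV)=\{v\in\NN:N_i(v)\in\cV\}.
\]
These $r$ sets partition $\NN$. Any two vertices of $V_i(\cV)$ have infinitely many common neighbors in $G_i$, so $V_i(\cV)$ is either finite or $i$-linked.

\begin{definition}
A \emph{halo} of a kernel $K$ of color $i$ is a set $H\supseteq K$ such that, for every $s$, all but finitely many $v\in H\setminus K$ satisfy $|N_i(v)\cap K\cap[\sqrt v]|\ge s$.
\end{definition}

By Lemma \ref{lem:kernel}(iii), halos of distinct kernels of the same color have finite intersection.

\begin{lemma}\label{lem:absorb}
Let $K$ be a kernel of color $i$ with a halo $H$, and let $\gamma\ge0$. Suppose that for every $\ep>0$ there is a $k$ such that the following holds for infinitely many $n$: there are at most $k$ disjoint paths of color $i$ in $[n]\setminus[\sqrt n]$, with endpoints in $H$, which together with $K$ cover at least $(\gamma-\ep)n$ vertices of $[n]$. Then some path of color $i$ has upper density at least $\gamma$.

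In particular, some path of color $i$ has upper density at least $\ud(K)$.
\end{lemma}

\begin{proof}
We build finite paths $P_1,P_2,\dots$ of color $i$, each an initial segment of the next and each ending in $K$. Let $P_1$ be a vertex of $K$.

Given $P_j$, take $k$ for $\ep=1/j$. Choose $n\ge j$ and paths as in the hypothesis, with $n$ so large that $V(P_j)\subseteq[\sqrt n]$ and every vertex of $H\setminus K$ in $[n]\setminus[\sqrt n]$ has more than $|V(P_j)|+2k$ neighbors of color $i$ in $K\cap[\sqrt n]$. Using these neighbors, extend the given paths to disjoint paths that avoid $P_j$ and have their endpoints in $K$. Add each vertex of $K\cap[n]$ not yet used as a one-vertex path.

Since $K$ is $i$-linked, we can append these paths to $P_j$ one at a time, each time using a connecting path whose interior avoids all vertices chosen so far. The result $P_{j+1}$ contains $K\cap[n]$ and at least $(\gamma-1/j)n$ vertices of $[n]$. The union of the $P_j$ is the required path. For the last statement take $k=0$.
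\end{proof}

We also need one finite result. It follows from the regularity lemma and a minimum-degree version of the Cockayne--Lorimer theorem on monochromatic matchings.

\begin{lemma}[Day, Lo {\cite[Corollary 2.2]{DL}}]\label{lem:DL}
For all $r\ge3$ and $\ep>0$ there is a $k$ such that, for all sufficiently large $n$, every $r$-coloring of $K_n$ contains at most $k$ disjoint paths, all of the same color, covering at least $(2-\ep)n/(r+1)$ vertices.
\end{lemma}

The next corollary adapts the last step of the reduction in \cite{DL}.

\begin{corollary}\label{cor:allhalos}
For each color $i$, let $H_i$ be a halo of some kernel of color $i$, and let $H=\bigcap_iH_i$. Then some monochromatic path has upper density at least $\frac{2}{r+1}\ud(H)$.
\end{corollary}

\begin{proof}
We may assume that $\ud(H)>0$. Take a sequence of integers $n$ along which $|H\cap[n]|/n\to\ud(H)$, and apply Lemma \ref{lem:DL} with $\ep=1/j$ to the sets $H\cap([n]\setminus[\sqrt n])$. For each $j$, some color occurs for infinitely many $n$. One color $i$ does so for infinitely many $j$. Now apply Lemma \ref{lem:absorb} to $H_i$.
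\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that every monochromatic path has upper density less than $1/(r-1)$, and fix a density measure $\mu$. By Lemma \ref{lem:absorb}, every kernel has measure less than $1/(r-1)$. Distinct kernels of the same color have finite intersection, so for every $\eta>0$ at most $r/\eta$ kernels have measure at least $\eta$. Hence the maximum measure $t$ of a kernel is attained, and $t<1/(r-1)$.

Let $\cV$ be any ultrafilter. The $r$ sets $V_i(\cV)$ partition $\NN$ and have measure at most $t$, so each has measure at least $1-(r-1)t>0$. In particular, $V_i(\cV)$ is infinite and lies in a unique kernel $K_i(\cV)$ of color $i$. Let $X_i$ be the set of all kernels $K_i(\cV)$ as $\cV$ varies, and let $X=X_1\cup\dots\cup X_r$. These kernels have measure at least $1-(r-1)t$, so $X$ is finite. Put
\[
E(\cV)=\{K_1(\cV),\dots,K_r(\cV)\},\qquad F(\cV)=\{K\in X:K\in\cV\}.
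\]

If $K\in F(\cV)$ has color $i$, then every $v\in V_i(\cV)$ has $N_i(v)\cap K\in\cV$. By Lemma \ref{lem:kernel}(ii) we get $V_i(\cV)\subseteq K$, so $K=K_i(\cV)$. Thus $F(\cV)\subseteq E(\cV)$. Also, for any ultrafilter $\cV'$ the kernels in $E(\cV')$ cover $\NN$, so one of them belongs to $\cV$. Thus $F(\cV)\cap E(\cV')\ne\emptyset$.

Take as types the finitely many distinct pairs $(F(\cV),E(\cV))$. For $F\subseteq X$, let $A_F$ be the set of vertices that lie in every member of $F$ and in no other member of $X$. For each infinite $A_F$, choose an ultrafilter $\cV$ containing it. Then $F(\cV)=F$, and we give the type $(F(\cV),E(\cV))$ weight $\mu(A_F)$. All other types get weight $0$. This is an $r$-system in which the load of $K$ is $\mu(K)\le t$. Since $t<1/(r-1)$, Lemma \ref{lem:trace} shows that $E(\cV)$ is the same set $\{K_1,\dots,K_r\}$ for every $\cV$.

The set $U_i=\NN\setminus\bigcup_{j\ne i}K_j$ has positive measure, so it is infinite. It is contained in $V_i(\cV)\subseteq K_i$ for every $\cV$. So for $v\in U_i$ the set $N_i(v)$ belongs to every ultrafilter, which means that it is cofinite. It follows that $\NN$ is a halo of $K_i$ for every $i$. By Corollary \ref{cor:allhalos}, some monochromatic path has upper density at least $\frac{2}{r+1}\ge\frac1{r-1}$, a contradiction.
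\end{proof}

\section{The extremal case}\label{sec:plane}

By Theorem \ref{thm:main} and Examples \ref{ex:affine} and \ref{ex:r-2}, it remains to show that $\rho_r=1/(r-1)$ forces an affine plane of order $r-1$. There are two new difficulties. The infimum defining $\rho_r$ need not be attained, and some of the sets $V_i(\cV)$ may now be very small.

\subsection{Three lemmas}

In this subsection we fix an $r$-coloring of $K_\NN$ and an ultrafilter $\cU$ with density measure $\mu$. The \emph{edge density} of a set $D$ of edges is $\lim_{n\to\cU}e_n/n^2$, where $e_n$ is the number of edges of $D$ inside $[n]$.

\begin{lemma}\label{lem:edges}
Let $K$ be a kernel of color $i$ with a halo $H$. Let $c$ be the edge density of the set of edges of color $i$ that meet $H$ and are not contained in $K$. Then some path of color $i$ has upper density at least $\mu(K)+c/2$.
\end{lemma}

\begin{proof}
Choose a sequence of integers $n$ along which $|K\cap[n]|/n\to\mu(K)$ and $e_n/n^2\to c$. Split $[n]\setminus[\sqrt n]$ into sets $A$ and $B$ by putting the vertices of $K$ in $A$, the vertices outside $H$ in $B$, and the others in $A$ or $B$ independently at random. Each edge under consideration that avoids $[\sqrt n]$ joins $A$ to $B$ with probability at least $1/2$. So for some outcome there are at least $(c/2-o(1))n^2$ edges of color $i$ between $A$ and $B$.

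By the Erd\H{o}s--Gallai theorem \cite{EGa}, a graph with at most $n$ vertices and $e>0$ edges has a path of length at least $2e/n$. If $c>0$, we obtain a path of color $i$ with both endpoints in $A\subseteq H$ and at least $(c/2-o(1))n$ vertices in $B$. Since $B\cap K=\emptyset$, Lemma \ref{lem:absorb} applies with $k=1$. If $c=0$, it applies with $k=0$.
\end{proof}

\begin{lemma}\label{lem:halos}
Let $\eta>0$, and let $\cK$ be the finite family of kernels of measure greater than $\eta$. There are halos $H(K)$, $K\in\cK$, such that all but finitely many vertices $v$ satisfy
\begin{equation}\label{eq:cover}
\mu\Big(\bigcup\{K\in\cK:v\in H(K)\}\Big)\ge1-r\eta.
\end{equation}
\end{lemma}

\begin{proof}
For $K\in\cK$ of color $i$, let $H_s(K)=K\cup\{v:|N_i(v)\cap K\cap[\sqrt v]|\ge s\}$. Let $Z_s$ be the set of vertices $v$ for which \eqref{eq:cover} fails with $H_s$ in place of $H$.

Suppose that $Z_s$ is infinite, and take an ultrafilter $\cV$ containing it. Each set $V_i(\cV)$ of measure greater than $\eta$ lies in a kernel $K\in\cK$ of color $i$. This kernel has $H_s(K)\in\cV$, because the common $G_i$-neighborhood of any $s$ vertices of $V_i(\cV)$ belongs to $\cV$. Together these kernels cover measure at least $1-r\eta$, and some $v\in Z_s$ lies in $H_s(K)$ for all of them. This is a contradiction, so every $Z_s$ is finite.

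We can therefore choose $s(v)\to\infty$ so slowly that $v\notin Z_{s(v)}$ for all large $v$. Put $H(K)=\{v:v\in H_{s(v)}(K)\}$.
\end{proof}

Call $n$ \emph{good} if, for some color $i$, at least $0.99n$ vertices of $[n]$ have at least $0.8n$ neighbors of color $i$ in $[n]$.

\begin{lemma}\label{lem:good}
If all sufficiently large $n$ are good, then some monochromatic path has upper density at least $0.74$.
\end{lemma}

\begin{proof}
A color witnessing that $n$ is good has at least $0.396n^2$ edges in $[n]$. So for large $n$ the witnesses for $n$ and $n+1$ coincide, and one color $i$ works for all large $n$.

For large $j$, let $D_j$ be the set of vertices of $[4^j]$ with at least $0.8\cdot4^j$ neighbors of color $i$ in $[4^j]$, and let $L_j=D_j\setminus[4^{j-1}]$. Then $0.74\cdot4^j\le|L_j|\le0.75\cdot4^j$, and each vertex of $D_j$ has at least $0.54\cdot4^j\ge(|L_j|+1)/2$ neighbors of color $i$ in $L_j$. By Ore's theorem \cite{O}, this degree condition implies that any two vertices of $G_i[L_j]$ are joined by a Hamiltonian path of $G_i[L_j]$.

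All but at most $0.04\cdot4^j$ vertices of $L_j$ lie in $D_{j+1}$. So, having entered $L_j$ at any vertex, we can traverse all of $L_j$, end in $D_{j+1}$, and step into $L_{j+1}$. This gives a path containing $L_j$ for all large $j$.
\end{proof}

\subsection{Finding the plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $t=1/(r-1)$ and suppose that $\rho_r=t$. Affine planes of orders $2,3,4,5$ exist, so we may assume that $r\ge7$. For each $m\ge2$, choose an $r$-coloring in which every monochromatic path has upper density at most $t+1/m$. By Lemma \ref{lem:good}, infinitely many $n$ are not good for this coloring. Let $\cU_m$ be an ultrafilter containing the set of these $n$, and let $\mu_m$ be its density measure.

\medskip
\emph{The limit system.} Apply Lemma \ref{lem:halos} to the $m$th coloring with $\eta=1/m$, obtaining a family $\cK_m$ and halos $H(K)$. Call a vertex \emph{typical} if it satisfies \eqref{eq:cover} and lies in at most one of these halos of each color. All but finitely many vertices are typical.

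Divide the kernels of each color in $\cK_m$ into \emph{groups} as follows. Each kernel of measure greater than $t/4$ forms its own group. The others are packed greedily into groups of total measure at most $t/2$, all but at most one of which have total measure greater than $t/4$. Finally, add one empty group. There are at most $4/t+2\le4r$ groups of color $i$. Label them by distinct elements of a set $X_i$ of size $4r$ that does not depend on $m$.

For a typical vertex $v$, let $F(v)$ consist of the labels of the groups having a kernel that contains $v$. Let $E(v)$ consist, for each color, of the label of the group having a kernel whose halo contains $v$, or the label of the empty group if there is no such kernel. Then $F(v)\subseteq E(v)$.

For a pair $p=(F(p),E(p))$, let $A^m_p$ be the set of typical vertices $v$ with $(F(v),E(v))=p$. There are finitely many possible pairs, so after passing to a subsequence we may assume that $w(p)=\lim_m\mu_m(A_p^m)$ exists for each $p$. Let $\Pi=\{p:w(p)>0\}$.

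This is an $r$-system. Indeed, let $p,q\in\Pi$ and suppose that $F(p)\cap E(q)=\emptyset$. For large $m$ there is a vertex in $A_q^m$, and applying \eqref{eq:cover} to it gives $\mu_m(A_p^m)\le r/m$. This contradicts $w(p)>0$.

The load $\ell(x)$ is the limit of the measure of the union of the group labeled $x$. Every kernel has measure at most $t+1/m$, so $\ell(x)\le t$. Call $x$ \emph{tight} if $\ell(x)=t$, and let $E^*(p)$ be the set of tight elements of $E(p)$.

If $x\in X_i$ is tight, then for large $m$ its group consists of a single kernel $K_x^m$, and $\mu_m(K^m_x)\to t$. By Lemma \ref{lem:edges},
\begin{equation}\label{eq:tight}
\begin{gathered}
\text{the edges of color $i$ that meet $H(K_x^m)$ and are not contained in $K_x^m$}\\
\text{have edge density tending to $0$ as $m\to\infty$.}
\end{gathered}
\end{equation}

\begin{claim}\label{cl:meet}
If $E^*(p)\ne E^*(q)$, then $F(p)\cap F(q)$ contains a tight element.
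\end{claim}

\begin{proof}
There is a color $i$ such that, for infinitely many $m$, the edges of color $i$ between $A_p^m$ and $A_q^m$ have edge density at least $w(p)w(q)/(2r)$. If neither $E(p)$ nor $E(q)$ had a tight element in $X_i$, then Lemma \ref{lem:trace}(ii) would give $E^*(p)=E^*(q)$. So we may assume that some $x\in E(p)\cap X_i$ is tight. Then $A_p^m\subseteq H(K_x^m)$ for large $m$. If $x\notin F(p)\cap F(q)$, then $A_p^m$ or $A_q^m$ is disjoint from $K_x^m$, contradicting \eqref{eq:tight}.
\end{proof}

\emph{Case 1: The sets $E^*(p)$ are not all equal.} Fix any $p\in\Pi$. Let $C$ be the set of types $p'$ with $E^*(p')=E^*(p)$, and let $a>0$ be its total weight.

For $q\notin C$, Lemma \ref{lem:trace}(i) says that $F(q)\cap E(p)$ consists of a single element $x_q$. For every $p'\in C$, Claim \ref{cl:meet} gives a tight element of $F(q)\cap F(p')$. This element lies in $E^*(p')\subseteq E(p)$, so it is $x_q$. Hence $Y=\{x_q:q\notin C\}$ is a nonempty set of tight elements, it is contained in $F(p')$ for every $p'\in C$, and it meets $F(q)$ exactly once for every $q\notin C$. Summing the loads over $Y$ gives $|Y|t=|Y|a+1-a$, that is,
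\[
a(|Y|-1)=|Y|t-1.
\]
Since $t\ne1$, we have $|Y|\ge2$. So the right side is positive, which forces $|Y|=r$, and then $a=t^2$. It follows that $F(p')=E(p')=Y$ for all $p'\in C$. Thus $C=\{p\}$ and $w(p)=t^2$.

As $p$ was arbitrary, there are exactly $(r-1)^2$ types. Any two of the sets $F(p)$ share exactly one element. Every element of their union is tight, and so lies in exactly $r-1$ of them. Taking the types as points and these elements as lines, we obtain an affine plane of order $r-1$.

\medskip
We finish by showing that the other cases cannot occur.

\medskip
\emph{Case 2(a): Some set $Y$ of $r-1$ elements is contained in every $E(p)$ and meets every $F(p)$.} Say $Y=\{x_1,\dots,x_{r-1}\}$ with $x_i\in X_i$. The loads on $Y$ sum to at least $1$, so every $x_i$ is tight and every $F(p)$ meets $Y$ exactly once. Therefore, as $m\to\infty$, each kernel $K_{x_i}^m$ has measure $t+o(1)$, each halo $H(K_{x_i}^m)$ has measure $1-o(1)$, and the vertices lying in exactly one of these kernels have measure $1-o(1)$.

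By \eqref{eq:tight}, for each $i<r$ the edges of color $i$ not contained in $K_{x_i}^m$ have edge density $o(1)$. So, apart from a set of edge density $o(1)$, all edges between different kernels $K_{x_i}^m$ have color $r$. Consequently, for a set of $n$ belonging to $\cU_m$, all but $o(1)n$ vertices of $[n]$ have at least $(1-t-o(1))n$ neighbors of color $r$ in $[n]$. Since $1-t\ge5/6$, these $n$ are good when $m$ is large. This contradicts the choice of $\cU_m$.

\medskip
\emph{Case 2(b): The sets $E^*(p)$ are all equal, and Case 2(a) does not hold.} We first show that the sets $E(p)$ are all equal. Suppose that $E(p)$ and $E(q)$ differ in $X_i$. Then neither has a tight element in $X_i$, so $E(p)\setminus X_i=E(q)\setminus X_i=:Y$ by Lemma \ref{lem:trace}(ii). Every $F(p')$ meets both $E(p)$ and $E(q)$ and has at most one element in $X_i$, so it meets $Y$. Hence all $r-1$ elements of $Y$ are tight, and so they lie in every $E(p')$. This is Case 2(a).

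So $E(p)=E$ for all $p\in\Pi$. Since Case 2(a) fails, for each $i$ there is a type $p_i$ with $F(p_i)=E\cap X_i$. The vertices of $A_{p_i}^m$ lie in no member of $\cK_m$ of color other than $i$. So by \eqref{eq:cover}, for large $m$, every typical vertex lies in the halo of a kernel of color $i$ that covers more than half of the measure of $A_{p_i}^m$. At most one kernel of color $i$ can cover this much. Thus there is one halo of each color containing all typical vertices. Corollary \ref{cor:allhalos} now gives a monochromatic path of upper density at least $2/(r+1)$, which exceeds $t+1/m$ for large $m$. This contradiction completes the proof.
\end{proof}

\section{Strong upper density of connected subgraphs}\label{sec:conn}

Theorem \ref{thm:Gy} gives a large monochromatic component in every $[n]$, but these components might drift off to infinity. We show that this cannot happen unless some fixed vertex already lies in large components infinitely often.

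\begin{proof}[Proof of Theorem \ref{thm:conn}]
Let $C_i(v)$ be the vertex set of the component of $G_i$ containing $v$. For $n\ge v$, let $C_i^n(v)$ be the vertex set of the component of $G_i[[n]]$ containing $v$. We can list $C_i(v)$ so that all initial segments are connected and each $C_i^n(v)$ is an initial segment. So it suffices to find $v$ and $i$ with $\limsup_n|C_i^n(v)|/n\ge1/(r-1)$. Suppose that there are none.

Fix an ultrafilter $\cU$ and put $\lambda_i(v)=\lim_{n\to\cU}|C_i^n(v)|/n$. This depends only on $i$ and $C_i(v)$, and its values on the distinct components of one color sum to at most $1$. Hence its maximum $t$ is attained, and $t<1/(r-1)$. The sets $C_1^n(v),\dots,C_r^n(v)$ cover $[n]$, so $\lambda_i(v)\ge1-(r-1)t>0$ for all $i$ and $v$. It follows that each $G_i$ has finitely many components.

Choose a finite set $R$ such that for every vertex $v$ there is a $u\in R$ with $C_i(v)=C_i(u)$ for all $i$. Since $R$ is finite, there are $\theta<1/(r-1)$ and $n_0\ge\max R$ such that, for all $n\ge n_0$, all $u\in R$ and all $i$,
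\[
|C_i^n(u)|\le\theta n\qquad\text{and}\qquad(r-1)\theta(n+1)<n.
\]

\begin{claim}\label{cl:merge}
Let $n\ge n_0$, $v\in[n]$ and $u\in R$. If $C_i^{n+1}(v)=C_i^{n+1}(u)$ for all $i$, then $C_i^n(v)=C_i^n(u)$ for all $i$.
\end{claim}

\begin{proof}
Put $D_i=C_i^{n+1}(u)$, and suppose that $I=\{i:C_i^n(v)\ne C_i^n(u)\}$ is nonempty. Let $z\in[n]$ lie in no $D_l$ with $l\notin I$. Then $z\in C_i^n(u)\cap C_j^n(v)$ for some $i,j\in I$. We have $i\ne j$, because distinct components of one color are disjoint. So $z$ lies in at least two of the sets $D_i$ with $i\in I$.

If $|I|=1$, there is no such $z$, and so $n\le(r-1)\theta(n+1)$. If $|I|\ge2$, then
\[
n\le\sum_{l\notin I}|D_l|+\frac12\sum_{i\in I}|D_i|\le\Big(r-\frac{|I|}2\Big)\theta(n+1)\le(r-1)\theta(n+1).
\]
Both contradict the choice of $n_0$.
\end{proof}

Let $v\in[n_0]$, and choose $u\in R$ with $C_i(v)=C_i(u)$ for all $i$. Then $C_i^n(v)=C_i^n(u)$ for all $i$ once $n$ is large. By Claim \ref{cl:merge} and downward induction, the same holds for $n=n_0$. So every monochromatic component of the complete graph on $[n_0]$ has at most $\theta n_0$ vertices, contradicting Theorem \ref{thm:Gy}.
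\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

\subsection{Orders without a plane}

The proof of Theorem \ref{thm:plane} passes to a limit, so it gives no explicit lower bound on $\rho_r-1/(r-1)$ when there is no affine plane of order $r-1$. The smallest case left open is $r=7$, where $1/6<\rho_7\le1/5$.

\begin{problem}
Determine $\rho_7$. Is $\rho_r<1/(r-2)$ for every $r\ge3$?
\end{problem}

\subsection{Bipartite graphs}

For $r\ge5$ we now know that $1/(2r-3)\le\beta_r\le1/(2r-8)$, while $\beta_r=1/r$ for $r\le3$ by \cite{CDM,DL}.

\begin{problem}
Determine $\beta_r$ for large $r$, and find the least $r$ with $\beta_r<1/r$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BR} R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective planes, \emph{Canad. J. Math.} 1 (1949), 88--93.

\bibitem{CDLL} J. Corsten, L. DeBiasio, A. Lamaison and R. Lang, Upper density of monochromatic infinite paths, \emph{Adv. Comb.} 2019, Paper No. 4.

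\bibitem{CDM} J. Corsten, L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs II, arXiv:2007.14277.

\bibitem{DL} A. N. Day and A. Lo, Upper density of monochromatic paths in edge-coloured infinite complete graphs and bipartite graphs, \emph{European J. Combin.} 110 (2023), 103625. Numbering follows arXiv:2201.08767.

\bibitem{DGKRS} L. DeBiasio, A. Gy\'arf\'as, R. A. Krueger, M. Ruszink\'o and G. N. S\'ark\"ozy, Monochromatic balanced components, matchings, and paths in multicolored complete bipartite graphs, arXiv:1804.04195.

\bibitem{DM} L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs, \emph{Combinatorica} 39 (2019), 847--878; arXiv:1611.05423.

\bibitem{ESSS} M. Elekes, D. T. Soukup, L. Soukup and Z. Szentmikl\'ossy, Decompositions of edge-colored infinite complete graphs into monochromatic paths, arXiv:1502.04955.

\bibitem{EGa} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

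\bibitem{EG} P. Erd\H{o}s and F. Galvin, Monochromatic infinite paths, \emph{Discrete Math.} 113 (1993), 59--70.

\bibitem{F} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{Gy} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).

\bibitem{LSW} A. Lo, N. Sanhueza-Matamala and G. Wang, Density of monochromatic infinite paths, \emph{Electron. J. Combin.} 25(4) (2018), P4.29.

\bibitem{O} O. Ore, Hamilton connected graphs, \emph{J. Math. Pures Appl.} 42 (1963), 21--27.

\bibitem{R} R. Rado, Monochromatic paths in graphs, \emph{Ann. Discrete Math.} 3 (1978), 191--194.

\end{thebibliography}

\end{document}
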